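\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\lw}{\operatorname{lw}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Convex lattice polygons with a given number of hidden points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morrison and Tewari proved that a convex lattice polygon of lattice width at least $3$ has at most $13$ lattice points if one of them sees all the others. We show that if $k$ lattice points are hidden from the observer, then the maximum is exactly $\max\{3k+13,\,6k+8\}$, for every $k\geq 0$. We also prove a linear bound in every dimension, under the weakest possible hypothesis on lattice width. As an application, we determine how many bounded faces can border a single bounded face of a smooth tropical plane curve of genus $g$: to within one for all $g\geq 9$, and exactly for all large $g$.
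\end{abstract}

\section{Introduction}

A lattice point $q$ is \emph{hidden} from a lattice point $p$ if a third lattice point lies on the segment between them. Otherwise $q$ is \emph{visible} from $p$; in particular, $p$ is not hidden from itself. In large dilates of a fixed polygon containing $p$, the proportion of hidden points tends to $1-6/\pi^2$; see \cite{BMNR}. For thin polygons the proportion can be much smaller. Thinness is measured by the \emph{lattice width} $\lw(P)$, the least length of an interval $\varphi(P)$, where $\varphi$ is a nonzero linear form with integer coefficients.

Morrison and Tewari \cite{MT} call a convex lattice polygon a \emph{panoptigon} if it has a lattice point from which none of its lattice points is hidden. Panoptigons of lattice width $1$ or $2$ can be arbitrarily large. The main theorem of \cite{MT} states that a panoptigon of lattice width at least $3$ has at most $13$ lattice points. In this paper we find the sharp bound for any number of hidden points.

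\begin{theorem}\label{thm:main}
Let $P$ be a convex lattice polygon with $\lw(P)\geq 3$, and let $p\in P\cap\Z^2$. If exactly $k$ lattice points of $P$ are hidden from $p$, then
\[|P\cap\Z^2|\leq\max\{3k+13,\ 6k+8\}.\]
For every $k\geq 0$ there are such $P$ and $p$ for which equality holds.
\end{theorem}

The maxima are thus $13,16,20,26,32,\ldots$, and the first of them is the theorem of \cite{MT}. For an interior observer, the hypothesis on width and the second term can both be dropped.

\begin{theorem}\label{thm:interior}
Let $p$ be an interior lattice point of a convex lattice polygon $P$. If exactly $k$ lattice points of $P$ are hidden from $p$, then $|P\cap\Z^2|\leq 3k+13$. This is sharp for every $k\geq 0$.
\end{theorem}

The proof in \cite{MT} confines a panoptigon to a list of $30$ candidate points. Jacoby, Morrison and Weber \cite{JMW} adapted that method to two observers whose lines of sight do not cross. Our problem is also related to half-integral polygons, since for $p=(0,0)$ the polygon $\frac12P$ has at most $k+1$ lattice points. Half-integral polygons with few lattice points are enumerated by computer in \cite{HHK}, and Scott's inequality is extended to rational polygons in \cite{BS}.

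Our argument needs no enumeration. The vectors visible from $p$ form a unimodular fan, so they satisfy the identity behind the twelve-point theorem \cite{Fulton,PRV}. Convexity lets us compare each term of that identity with the number of points hidden behind the corresponding vector, and the constant $13$ appears as $12+1$. For Farey sequences these terms are the indices studied by Hall and Shiu \cite{HS}. The number $12$ was used earlier by Haase and Schicho \cite{HaS} to prove inequalities of Scott's type.

Morrison and Tewari also ask about \emph{panoptitopes}, the analogues of panoptigons in higher dimensions. Let $h_d$ be the largest lattice width of a $d$-dimensional lattice polytope with no interior point in $2\Z^d$. It is finite by the flatness theorem \cite{KL}, and we will see that $h_1=2$ and $h_2=4$.

\begin{theorem}\label{thm:higher}
For each $d\geq2$ there is a constant $C_d$ with the following property. If $P\subset\R^d$ is a lattice polytope with $\lw(P)>h_{d-1}$, and exactly $k$ of its lattice points are hidden from $p\in P\cap\Z^d$, then
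\[|P\cap\Z^d|\leq C_d(k+1).\]
One may take $C_3=29^3$. Up to lattice equivalence, only finitely many $d$-dimensional panoptitopes have lattice width greater than $h_{d-1}$. Those of lattice width exactly $h_{d-1}$ can have arbitrarily many lattice points.
\end{theorem}

So in dimension three the correct hypothesis is $\lw(P)\geq5$. The upper bound for general $d$ is a short deduction from theorems of Pikhurko \cite{Pikhurko} and of Nill and Ziegler \cite{NZ}, and we do not claim that the constants $C_d$ are sharp.

Finally, let $D(g)$ be the largest number of bounded faces that can share an edge with one bounded face of a smooth tropical plane curve of genus $g$. The obstruction to ``big face graphs'' in \cite{MT} says that $D(g)\leq g-2$ for $g\geq14$, and by a computer search also for $g=12,13$. We show that in fact about a third of the faces must be missed.

\begin{theorem}\label{thm:tropical}
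For every $g\geq9$,
\[\left\lfloor\frac{2g+8}{3}\right\rfloor\leq D(g)\leq\left\lfloor\frac{2g+10}{3}\right\rfloor.\]
The lower bound is the true value for all $g\geq 50000$. The upper bound is the true value for $g=31$ and $g=85$.
\end{theorem}

Section \ref{sec:background} sets up the fan of visible vectors. Theorems \ref{thm:main} and \ref{thm:interior} are proved in Section \ref{sec:main}, Theorem \ref{thm:higher} in Section \ref{sec:higher}, and Theorem \ref{thm:tropical} in Section \ref{sec:tropical}.

\section{Lattice polygons and their visible vectors}\label{sec:background}

All polygons below are convex and two-dimensional. We always translate the observer to the origin $O$, so that the visible points other than $O$ are the primitive vectors. Changes of coordinates are by $\mathrm{GL}_2(\Z)$.

A sequence of lattice vectors $u_i$ is \emph{unimodular} if $\det(u_i,u_{i+1})=1$ for all consecutive terms. Each term with two neighbors then satisfies
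\[u_{i-1}+u_{i+1}=a_iu_i,\qquad\text{where } a_i=\det(u_{i-1},u_{i+1})\in\Z.\]
We call $a_i$ the \emph{index} of $u_i$. We will use two classical results.

\begin{theorem}[{\cite[\S2.5]{Fulton}; see also \cite{PRV}}]\label{thm:twelve}
If a cyclic unimodular sequence goes exactly once around the origin, then its indices satisfy $\sum_i(3-a_i)=12$.
\end{theorem}

\begin{theorem}[Hurkens \cite{Hurkens}]\label{thm:hurkens}
A convex body in $\R^2$ with no interior lattice point has lattice width at most $1+2/\sqrt3$.
\end{theorem}

Let $P$ be a lattice polygon containing $O$. List its primitive vectors counterclockwise as $v_1,\ldots,v_N$. If $O$ is interior to $P$, subscripts are read modulo $N$. If $O$ is on the boundary, the list runs from one boundary ray of the cone spanned by $P$ to the other, through an angle of at most $\pi$.

\begin{lemma}\label{lem:unimodular}
The sequence $(v_i)$ is unimodular.
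\end{lemma}

\begin{proof}
Every nonzero vertex of $P$ is a positive multiple of some $v_i$, so consecutive vectors make an angle smaller than $\pi$. The triangle $\conv(O,v_i,v_{i+1})$ lies in $P$. A lattice point in it other than a vertex would give a primitive vector of $P$ between $v_i$ and $v_{i+1}$. So there is none, and the triangle has area $\frac12$ by Pick's theorem.
\end{proof}

For $x$ in the cone spanned by $P$, put $\gamma(x)=\min\{t\geq0:x\in tP\}$. This function is subadditive and positively homogeneous, and $x\in P$ exactly when $\gamma(x)\leq1$. Hence any unimodular sequence in $P$ satisfies
\begin{equation}\label{eq:gauge}
a_i\gamma(u_i)\leq\gamma(u_{i-1})+\gamma(u_{i+1})\leq2.
\end{equation}

\begin{lemma}\label{lem:double}
Let $u_{s-1},\ldots,u_{t+1}$ be a unimodular sequence in $P$, with $s<t$. Suppose that $a_s,a_t\geq3$ and that $a_i=2$ for $s<i<t$. Then $P$ contains $u_i+u_j$ for all $s\leq i\leq j\leq t$.
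\end{lemma}

\begin{proof}
Put $r=t-s$, and choose coordinates with $u_s=(0,1)$ and $u_{s+1}=(1,1)$. Then $u_{s+i}=(i,1)$ for $0\leq i\leq r$, and
\[u_{s-1}=(-1,\,a_s-1),\qquad u_{t+1}=\big((a_t-1)r+1,\,a_t-1\big).\]
Both of these points have height at least $2$. Scaling them toward $O$ shows that $P$ contains $\big(-\frac{2}{a_s-1},2\big)$ and $\big(2r+\frac2{a_t-1},2\big)$. So it contains the segment from $(0,2)$ to $(2r,2)$.
\end{proof}

From now on $a_i$ denotes the index of $v_i$. Call $v_i$ \emph{high} if $a_i\geq3$ and \emph{low} if $a_i\leq1$.

\begin{lemma}\label{lem:highlow}
If $O$ is interior to $P$, there are at least as many low vectors as high vectors. If $O$ is on the boundary, the high vectors outnumber the low vectors by at most one.
\end{lemma}

\begin{proof}
Let $v_s$ be high, and let $v_t$ be the next high vector, allowing $t=s+N$ in the cyclic case. If no low vector lay between them, Lemma \ref{lem:double} would give $v_s+v_{s+1}\in P$. This vector is primitive and lies between $v_s$ and $v_{s+1}$, which is impossible. So successive high vectors are separated by a low vector, and both claims follow.
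\end{proof}

We will also compare the numbers of lattice points on parallel lines.

\begin{lemma}\label{lem:rows}
Suppose that a bounded convex set has $r$, $s$ and $t$ lattice points at the integer heights $c-1$, $c$ and $c+1$, respectively. If $r,t\geq1$, then $r+t\leq 2s+2$.
\end{lemma}

\begin{proof}
Add the first coordinate of a point at height $c-1$ to that of a point at height $c+1$. These sums fill $r+t-1$ consecutive integers. At least $(r+t-2)/2$ of them are even, and these give distinct lattice midpoints at height $c$.
\end{proof}

\section{A sharp bound for any number of hidden points}\label{sec:main}

In this section $n=|P\cap\Z^2|$, and $k$ is the number of lattice points of $P$ hidden from $O$. Let $m_i\geq1$ be the largest integer with $m_iv_i\in P$. Then $n=1+\sum m_i$ and $k=\sum(m_i-1)$, so
\begin{equation}\label{eq:count}
n-3k=1+\sum_{i=1}^N(3-2m_i).
\end{equation}
Since $\gamma(v_i)>1/(m_i+1)$, inequality \eqref{eq:gauge} gives $a_i\leq2m_i+1$. Together with $m_i\geq 1$, this yields
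\begin{equation}\label{eq:local}
2m_i-a_i\geq\begin{cases}-1&\text{if $v_i$ is high,}\\ 0&\text{if $a_i=2$,}\\ 1&\text{if $v_i$ is low.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
By \eqref{eq:local} and Lemma \ref{lem:highlow}, we have $\sum(2m_i-a_i)\geq0$. Thus \eqref{eq:count} and Theorem \ref{thm:twelve} give
\[n-3k\leq1+\sum(3-a_i)=13.\]

For sharpness, take the hexagon
\[H_k=\conv\big((-2,-1),(-1,-2),(k+1,-1),(k+2,1),(1,2),(-1,1)\big).\]
At heights $-2,\ldots,2$ it has $1$, $k+4$, $k+3$, $k+4$ and $1$ lattice points, for a total of $3k+13$. Its hidden points are the $k$ points $(x,0)$ with $2\leq x\leq k+1$.
\end{proof}

When $O$ is on the boundary, the sequence $(v_i)$ does not close up and Theorem \ref{thm:twelve} is unavailable. The next lemma shows that a counterexample would need a long row of lattice points next to the observer.

\begin{lemma}\label{lem:longrow}
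Suppose that $O$ is on the boundary of $P$ and that $n>\max\{3k+13,6k+8\}$. Then in suitable coordinates $P$ lies in the half-plane $y\geq0$ and has at least $\max\{8,3k+3\}$ lattice points at height $1$.
\end{lemma}

\begin{proof}
Put $T=\sum_{1<i<N}(3-a_i)$. The first and last summands of \eqref{eq:count} are each at most $1$. By \eqref{eq:local} and Lemma \ref{lem:highlow}, we also have $\sum_{1<i<N}(2m_i-a_i)\geq-1$. Therefore
\[n\leq 3k+4+T.\]
In particular $T\geq10$. Since all indices are nonnegative, this forces $N\geq4$.

We now shorten the sequence. Whenever a vector other than the first two and the last two has index $1$, delete it. The sequence stays unimodular, and the index of each neighbor drops by $1$, so $T$ does not change. The process ends with a sequence $w_0,\ldots,w_{M+1}$ in $P$, where $M\geq2$. Denote its indices by $b_1,\ldots,b_M$. The angle from $w_{t-1}$ to $w_{t+1}$ is less than $\pi$, so $b_t\geq1$ for every $t$. Hence $b_t\geq2$ for $1<t<M$. All terms of
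\[E=(b_1-1)+\sum_{1<t<M}(b_t-2)+(b_M-1)\]
are therefore nonnegative, and $T=M+2-E$. The hypothesis on $n$ now gives
\begin{equation}\label{eq:ME}
M-E\geq\max\{8,\,3k+3\}.
\end{equation}
Call $t$ a \emph{corner} if $1<t<M$ and $b_t\geq3$. Each corner contributes at least $1$ to $E$. There are three cases, the first two of which will contradict \eqref{eq:ME}.

\begin{itemize}
\item[(i)] \emph{Some corner $t$ satisfies $4\leq t\leq M-3$.} Put $A=t-1$ and $B=M-t$. Then $A,B\geq3$, and $A+B=M-1\geq M-E\geq 8$. By \eqref{eq:gauge} the sequence $\gamma(w_1),\ldots,\gamma(w_M)$ is convex, and its terms are at most $1$. Writing $\xi=\gamma(w_t)$, we obtain
\[\gamma(w_{t-i})\leq \xi+(1-\xi)\frac iA\quad(0\leq i\leq A),\qquad
\gamma(w_{t+i})\leq \xi+(1-\xi)\frac iB\quad(0\leq i\leq B).\]
At the corner, \eqref{eq:gauge} gives $3\xi\leq2\xi+(1-\xi)(1/A+1/B)$. It follows that
\[\xi\leq\frac{A+B}{AB+A+B},\qquad\text{and so}\qquad \gamma(w_{t-i})\leq\frac{A+B+iB}{AB+A+B}\quad(0\leq i\leq A).\]
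The last fraction is at most $\frac12$ when $i\leq\frac{A-1}2-\frac A{2B}$. Since $B\geq3$, we conclude that $2w_{t-i}\in P$ for $0\leq i\leq\frac A3-\frac12$. Symmetrically, $2w_{t+i}\in P$ for $0\leq i\leq \frac B3-\frac12$. The number of hidden points found so far is
\[1+\left\lfloor\frac A3-\frac12\right\rfloor+\left\lfloor\frac B3-\frac12\right\rfloor\geq1+\frac{A-4}3+\frac{B-4}3=\frac{A+B-5}{3}.\]
If $\{A,B\}=\{3,5\}$, the left side equals $2=(A+B-2)/3$. Otherwise $(A-2)(B-2)\geq4$, so $\xi\leq\frac13$, and $3w_t$ is one more hidden point. In both situations $k\geq(A+B-2)/3$. Thus $M-E\leq3k+2$, contradicting \eqref{eq:ME}.

\item[(ii)] \emph{Case (i) fails, but each of $\{2,3\}$ and $\{M-2,M-1\}$ contains a corner.} Apply Lemma \ref{lem:double} to the last corner in the first set and the first corner in the second. It shows that $2w_3,\ldots,2w_{M-2}$ lie in $P$, so $k\geq M-4$. As $E\geq2$, we get $M-E\leq k+2$, again contradicting \eqref{eq:ME}.

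\item[(iii)] \emph{Both cases fail.} After a reflection, we may assume that $b_2=\cdots=b_{M-3}=2$. Choose coordinates in which $w_1$ and $w_2$ have height $1$. Then so do all of $w_1,\ldots,w_{M-2}$. Because $b_t\geq2$ for $1<t<M$, the heights of $w_1,\ldots,w_M$ are nondecreasing. Hence $w_0=b_1w_1-w_2$ and $w_{M+1}=b_Mw_M-w_{M-1}$ have nonnegative heights. The $w_t$ span the same cone as $P$, so $P$ lies in $y\geq0$.

By \eqref{eq:ME}, it remains to find $M-E$ lattice points at height $1$. If $E\geq2$, we have them already. If $E=0$, all of $w_1,\ldots,w_M$ have height $1$. If $E=1$ and $b_{M-2}=2$, then $w_{M-1}$ has height $1$. In the remaining case $E=1$ and $(b_{M-2},b_{M-1},b_M)=(3,2,1)$. Then $w_{M-1},w_M,w_{M+1}$ have heights $2,3,1$, and $w_{M+1}$ is the required extra point.\qedhere
\end{itemize}
\end{proof}

The lattice width enters only in the last step.

\begin{proof}[Proof of Theorem \ref{thm:main}]
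Suppose that $n>\max\{3k+13,6k+8\}$. By Theorem \ref{thm:interior}, the origin is on the boundary, so we may use the coordinates of Lemma \ref{lem:longrow}. Let $h$ be the largest height in $P$, and note that $h\geq\lw(P)\geq3$.

Let $\ell_j$ be the length of the section of $P$ at height $j$. Let $n_j$ be the number of its lattice points, and $k_j$ the number of these that are hidden. At most three points at height $0$ are visible, and every second point at height $2$ is hidden. Thus
\[n_0\leq k_0+3,\qquad n_2\leq2k_2+1,\qquad \ell_2<2k_2+2.\]

If $h=3$, Lemma \ref{lem:rows} gives $n_1+n_3\leq2n_2+2$. Then
\[n\leq n_0+3n_2+2\leq k_0+6k_2+8\leq6k+8,\]
a contradiction.

Now let $h\geq4$. By convexity, $\ell_j\geq\frac{h-j}{h-1}\ell_1$ for $1\leq j\leq h$. Hence
\[n_1-1\leq\ell_1\leq\tfrac32\ell_2<3k_2+3,\]
that is, $n_1\leq3k_2+3$. Since $n_1\geq\max\{8,3k+3\}$, we must have $k_2=k\geq2$ and $n_1=3k+3$. In particular $\ell_1\geq8$. All hidden points are at height $2$, so $n_0\leq3$, $n_3\leq2$, $n_4\leq1$ and $\ell_4<2$. If $h\geq5$, we would have $\ell_4\geq\ell_1/4\geq2$. So $h=4$, and
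\[n\leq3+(3k+3)+(2k+1)+2+1=5k+10\leq6k+8.\]
This contradiction proves the bound.

For $k\leq1$ the bound is attained by $H_k$. For $k\geq2$, take the pentagon
\[\conv\big((-1,0),(1,0),(4k-2,1),(1,3),(-4,1)\big).\]
At heights $0,1,2,3$ it has $3$, $4k+3$, $2k+1$ and $1$ lattice points, for a total of $6k+8$. Its hidden points are the $k$ points $(0,2),(2,2),\ldots,(2k-2,2)$.

It remains to check the widths of these examples. The interior lattice points of a lattice polygon of width at most $2$ are collinear. But $O,(1,0),(0,1)$ are interior to $H_k$, and $(0,1),(1,1),(0,2)$ are interior to the pentagon. So both have lattice width at least $3$.
\end{proof}

\section{Bounding panoptitopes of large lattice width}\label{sec:higher}

Call a point \emph{even} if it lies in $2\Z^d$. A full-dimensional lattice polytope is \emph{$2$-hollow} if it has no even interior point. Clearly $h_1=2$. Theorem \ref{thm:hurkens} gives $h_2\leq2+4/\sqrt3<5$, and the triangle $\conv((0,0),(4,0),(0,4))$ shows that $h_2=4$.

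Every nonzero even point is hidden from $O$. So a polytope containing $O$ with $k$ hidden points has at most $k+1$ even points. Conversely, if it contains $mv$ with $v\in\Z^d$ and $m\geq2$, then it contains $2v$. It is therefore a panoptitope whenever $O$ is its only even point.

We need the following results on a full-dimensional lattice polytope $P\subset\R^d$. Here $c_d$ depends only on $d$.
\begin{itemize}
\item[(a)] If $P$ has $e\geq1$ even interior points, then $\vol(P)\leq c_de$ \cite[\S1]{Pikhurko}.
\item[(b)] If $P$ is $2$-hollow, then either $\vol(P)\leq c_d$, or $P$ has a lattice projection onto a $2$-hollow lattice polytope of dimension $d-1$ \cite[Theorem 2.1]{NZ}.
\item[(c)] We have $|P\cap\Z^d|\leq d+d!\vol(P)$, by a theorem of Blichfeldt (see \cite[\S1]{Pikhurko}). Up to lattice equivalence, only finitely many $P$ have volume below a given bound \cite[Theorem 2]{LZ}.
\end{itemize}

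\begin{proof}[Proof of Theorem \ref{thm:higher}]
A lattice projection cannot decrease lattice width. So if $\lw(P)>h_{d-1}$, the projection in (b) does not exist, and (a) and (b) give $\vol(P)\leq c_d(k+1)$. The linear bound and the finiteness statement follow from (c).

Next we construct large panoptitopes of width $h_{d-1}$. Let $Q\subset\R^{d-1}$ be a $2$-hollow lattice polytope of that width. It has an interior lattice point $z$, since otherwise $2Q$ would be a wider $2$-hollow polytope.

We may assume that $Q$ contains an even point. If it does not, choose an even point $q$ for which $\conv(Q,q)$ has as few even points as possible. Then the vertex $q$ is the only one, because any other would be a better choice. So $\conv(Q,q)$ is $2$-hollow, has width $h_{d-1}$, and can replace $Q$.

Translate by an even vector so that $0\in Q$. For an integer $L>h_{d-1}$, put
\[P_L=\conv\big(O,\ Q\times\{1\},\ (z,L)\big).\]
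An even point of $P_L$ projects to the boundary of $Q$, so it lies in the pyramid $\conv(O,Q\times\{1\})$. Its last coordinate is even, so it equals $O$. Thus $P_L$ is a panoptitope with more than $L$ lattice points. An integer linear form involving the last coordinate varies by at least $L-1$ on the segment from $(z,1)$ to $(z,L)$. Any other form has the same range on $P_L$ as on $Q$. Hence $\lw(P_L)=h_{d-1}$.

Finally, we obtain $C_3=29^3$ by a covering argument in the style of \cite{KL}. Let $P\subset\R^3$ have $\lw(P)\geq5$ and $n>29^3$ lattice points. Some class $c+29\Z^3$ contains $r\geq n/29^3$ of these points, and $r\geq2$. After a change of coordinates, $P$ therefore contains a vertical segment of length $29$.

The vertical projection of $\frac{25}{29}P$ has lattice width at least $\frac{125}{29}>2+4/\sqrt3$. By Theorem \ref{thm:hurkens}, each of its translates contains an even point. Since $\frac2{29}P$ contains a vertical segment of length $2$, every translate of $\frac{27}{29}P=\frac{25}{29}P+\frac2{29}P$ contains an even point. Choose an even point $y\in\frac{27}{29}P+\frac2{29}c$. The $r$ points
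\[y+\tfrac2{29}(x-c),\qquad x\in P\cap(c+29\Z^3),\]
are distinct, even, and contained in $P$. So $r\leq k+1$, and $n\leq29^3(k+1)$.
\end{proof}

A recent preprint of Liu \cite{Liu} shows that the analogue of Theorem \ref{thm:hurkens} in $\R^3$ holds with the constant $2+\sqrt2$. The sixth dilate of the standard tetrahedron is $2$-hollow, so that result gives $h_3=6$. The hypothesis in dimension four then reads $\lw(P)\geq7$.

\section{Faces of tropical curves cannot have too many neighbors}\label{sec:tropical}

Smooth tropical plane curves are dual to regular unimodular triangulations of lattice polygons. Under this duality the $g$ bounded faces of a curve of genus $g$ become the interior lattice points, and faces with a common edge become points joined in the triangulation; see \cite[\S2]{MT}. Joined points are visible to one another. The following lemma provides a converse.

\begin{lemma}\label{lem:triangulation}
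A lattice polygon $P$ containing $O$ has a regular unimodular triangulation in which $O$ is joined to every primitive vector of $P$.
\end{lemma}

\begin{proof}
Lift each lattice point $x$ to height $\omega(x)=|x|+\varepsilon|x|^2$, where $\varepsilon>0$ is small. By strict convexity, every lifted point is a vertex of the lower hull. For a primitive $v\in P$, the linear function $x\mapsto(|v|^{-1}+\varepsilon)\langle x,v\rangle$ agrees with $\omega$ at $O$ and $v$, and is smaller at every other lattice point of $P$. So $\overline{Ov}$ is an edge of the induced subdivision. A small generic perturbation of the heights keeps these vertices and edges and gives a triangulation. It uses every lattice point, so it is unimodular.
\end{proof}

Let $O$ be one of the $g$ interior lattice points of $P$, and let $\kappa$ be the number of \emph{interior} lattice points hidden from $O$. By the lemma, $D(g)$ is the maximum of $g-1-\kappa$ over all such polygons. Theorem \ref{thm:interior} does not apply directly to the convex hull of the interior lattice points, since $O$ may lie on its boundary. We use the visible vectors of $P$ itself instead.

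\begin{prop}\label{prop:genus}
We have $g\leq3\kappa+13$. If $g\geq50000$, then $g\leq3\kappa+11$.
\end{prop}

\begin{proof}
Let $\mu_i\geq0$ be the number of positive integer multiples of $v_i$ in the interior of $P$. As in \eqref{eq:count}, we have $g-3\kappa=1+\sum_{\mu_i\geq1}(3-2\mu_i)$. Theorem \ref{thm:twelve} turns this into
\[\sigma:=3\kappa+13-g=\sum_i\delta_i,\qquad\text{where }
\delta_i=\begin{cases}2\mu_i-a_i&\text{if }\mu_i\geq1,\\ 3-a_i&\text{if }\mu_i=0.\end{cases}\]
Define $\delta_i'$ to be $\delta_i+1$ if $v_i$ is high, $\delta_i-1$ if $v_i$ is low, and $\delta_i$ otherwise. Lemma \ref{lem:highlow} gives $\sigma\geq\sum\delta_i'$.

Since $\gamma(v_i)\geq1/(\mu_i+1)$, inequality \eqref{eq:gauge} gives $a_i\leq2\mu_i+2$. Equality forces $\gamma(v_{i+1})=1$, that is, $\mu_{i+1}=0$. We draw three conclusions.
\begin{itemize}
\item If $\mu_i=0$, then $a_i\leq2$ and $\delta_i'\geq1$.
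\item If $\mu_i\geq1$, then $\delta_i'\geq0$ unless $a_i=2\mu_i+2$. In that case $\delta_i'=-1$ and $\mu_{i+1}=0$, so $\delta'_i+\delta_{i+1}'\geq0$.
\item If $\mu_i\geq2$ and $a_i\leq4$, then $\delta_i'\geq1$.
\end{itemize}
Summing, we find
\begin{equation}\label{eq:sigma}
\sigma\geq\big|\{i:\mu_i\geq2,\ a_i\leq4\}\big|\geq0,
\end{equation}
which proves the first assertion.

For the second, assume $\sigma\leq1$. We claim that $\mu_i\leq13$ for every $i$. If not, choose coordinates in which $(0,14)$ is interior to $P$. There are two cases.

\begin{itemize}
\item \emph{Some point of $P$ has $|x|\geq3$.} By reflection, assume $x\geq3$. The section of $P$ on the line $x=2$ has length greater than $14/3$, so it contains at least two even interior points. After a shear fixing the $y$-axis, the top two of these are $(2,0)$ and $(2,-2)$.

Let $f$ be the concave function whose graph is the upper boundary of $P$. Then $f(0)>14$ and $f(2)\leq2$, so
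\[f(3)\leq\tfrac12\big(3f(2)-f(0)\big)<-4.\]
Let $v$ be $(1,0)$ or $(1,-1)$. If $v$ had index at least $5$, one of its neighbors $u$ would have first coordinate $j\geq3$. Unimodularity gives $u=jv\pm(0,1)$. The point $\frac3ju\in P$ would then show that $f(3)\geq-4$. So both choices of $v$ have index at most $4$, and \eqref{eq:sigma} gives $\sigma\geq2$.

\item \emph{The polygon lies in the strip $|x|\leq2$.} Let $g_j$ count the interior lattice points on the line $x=j$. If $g_{-1}$ and $g_1$ are both positive, then $g_{-1}+g_1\leq2g_0+2$ by Lemma \ref{lem:rows}. The same holds if, say, $g_{-1}=0$. Indeed, $P$ meets the line $x=-1$, so its section at $x=1$ is at most twice as long as its section at $x=0$, which has length at most $g_0+1$. Since $g_0\leq\kappa+3$, we get $g\leq3g_0+2\leq3\kappa+11$. Again $\sigma\geq2$.
\end{itemize}

This proves the claim. It follows that $O$ is the only interior point of $P$ in $14\Z^2$. In particular the interior of $P$ misses $(14,0)+28\Z^2$, and Theorem \ref{thm:hurkens} gives $\lw(P)\leq\lfloor28(1+2/\sqrt3)\rfloor=60$.

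Choose coordinates in which the heights of $P$ fill $[-\alpha,\beta]$, where $\alpha,\beta\geq1$ and $\alpha+\beta\leq60$. The section at height $0$ has length at most $28$. As $P$ meets both heights $\pm1$, convexity bounds the length of the section at height $j$ by $28(|j|+1)$. Therefore
\[g\leq28\sum_{-\alpha<j<\beta}(|j|+1)\leq28(1+2+\cdots+59)=49560.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tropical}]
Proposition \ref{prop:genus} gives $g-1-\kappa\leq(2g+10)/3$ in general, and $g-1-\kappa\leq(2g+8)/3$ for $g\geq50000$.

For the lower bound, write $g=3m+9+s+t$ with $m\geq0$ and $s,t\in\{0,1\}$. Consider the quadrilateral
\[\conv\big((-2-s,-2),\,(m+2-t,-2),\,(m+2+t,2),\,(-2+s,2)\big).\]
It has $m+3+s$, $m+3$ and $m+3+t$ interior lattice points at heights $-1$, $0$ and $1$. So it has genus $g$, and $\kappa=m$. Hence $D(g)\geq2m+8+s+t=\lfloor(2g+8)/3\rfloor$.

For the two exceptional genera, put
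\[U=\pm\{(1,0),(0,1),(1,-1)\},\qquad V=\pm\{(1,1),(2,-1),(1,-2)\}.\]
Note that a primitive vector hides an interior point of $P$ only if it is interior to $\frac12P$.

The hexagon $P=\conv(2V)$ has area $36$ and $12$ boundary lattice points, so $g=31$ by Pick's theorem. The nonzero interior lattice points of $\frac12P$ form the set $U$, and $3U$ lies on the boundary of $P$. So $\kappa=6$, and $D(31)=24$.

The dodecagon $P$ with vertices $\pm(4,2),\pm(2,4),\pm(-2,6),\pm(-4,6),\pm(-6,4),\pm(-6,2)$ has area $96$ and $24$ boundary lattice points, so $g=85$. The nonzero interior lattice points of $\frac12P$ form the set $U\cup2U\cup V$, and the midpoints of the edges of $P$ form the set $5U\cup3V$. So $\kappa=6\cdot3+6=24$, and $D(85)=60$.
\end{proof}

In particular, the skeleton of a smooth tropical plane curve of genus $g$ always has a planar embedding in which each bounded face borders at most $(2g+10)/3$ other bounded faces. For a big face graph this says $g-1\leq(2g+10)/3$, which recovers the bound $g\leq13$ of \cite[Theorem 1.2]{MT}.

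Two questions are left open.
\begin{itemize}
\item The bounds of Theorem \ref{thm:tropical} agree when $g\equiv2\pmod3$. For the other $g$ below $50000$, apart from $31$ and $85$, the theorem leaves two possible values. The computation in \cite{MT} selects the smaller one for $g=12,13$. For which $g$ does the larger one occur?
\item How many lattice points can a three-dimensional panoptitope of lattice width at least $5$ have? We expect the answer to be far below $29^3$.
\end{itemize}

\end{document}
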